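# A short proof of the criterion for multiplicative unimodularity of coisotropic Poisson quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutierrez-Sagredo, Iglesias Ponte, Marrero and Padrón characterized the multiplicative unimodular coisotropic Poisson quotients $G/H$. Their proof goes through a description of all volume forms on $G/H$ and explicit formulas for the modular vector fields of $G$ and $G/H$. We give a self-contained proof that needs none of these. It uses only the value of the modular field at the base point and its brackets with the generators of the action. The same computation gives a dynamical meaning to multiplicative unimodularity, and it replaces the case analysis for $SO(3)$ and $SL(2,\mathbb R)$ by a rank count.

## 1. The theorem

### Setting

Let $(G,\pi)$ be a Poisson–Lie group and $H$ a closed subgroup. As in [1], both are connected. Let $q:G\to M=G/H$ be the projection, $o=q(e)$ and $n=\dim M$. We assume that $M$ is a *coisotropic Poisson quotient*, which means that $\pi$ projects to a Poisson structure $\Pi$ on $M$.

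The linearization of $\pi$ at $e$ is a 1-cocycle $\delta:\mathfrak g\to\wedge^2\mathfrak g$, whose transpose is the bracket of $\mathfrak g^*$. Since $q$ is a Poisson map, $\Pi(o)=0$, and the annihilator $\mathfrak h^0=T_o^*M$ is a subalgebra of $\mathfrak g^*$ with bracket $[df(o),dk(o)]=d\{f,k\}(o)$.

For a Lie algebra $\mathfrak a$, put $\chi_{\mathfrak a}(x)=\operatorname{tr}\operatorname{ad}_x$. We use
$$\chi=\chi_{\mathfrak g}\in\mathfrak g^*,\qquad c=\chi_{\mathfrak g^*}\in\mathfrak g,\qquad \chi_{\mathfrak h^0}\in T_oM.$$
Superscripts $l$ and $r$ denote left- and right-invariant extensions. The generators of the action on $M$ are $x_M=q_*x^r$ for $x\in\mathfrak g$, and likewise $A_M=q_*A^r$ for $A\in\wedge^2\mathfrak g$. Our sign convention is $i_\alpha(u\wedge v)=\alpha(u)v-\alpha(v)u$. The Hamiltonian field $X_f$ is the contraction of the Poisson tensor with $df$.

A volume form $\nu$ on $M$ has a *modular vector field* $\mathcal M_\nu:f\mapsto\operatorname{div}_\nu X_f$, and $\Pi$ is *unimodular* if this field is Hamiltonian [8]. Define $\sigma=\sigma_\nu\in C^\infty(G)$ by
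$$(g^*\nu)(o)=e^{\sigma(g)}\nu(o),\qquad\text{equivalently}\qquad q^*\nu=e^\sigma\,\nu(o)^l.$$
The form is *semi-invariant* if $g^*\nu=e^{\sigma(g)}\nu$ for all $g$. In that case $\sigma$ is *multiplicative*, that is, a homomorphism $G\to(\mathbb R,+)$. The *horizontal modular vector field* of [1] is the field on $G$
$$\mathcal H_\sigma=\tfrac12\big(c^r-c^l+i_{\chi^r}\pi\big)-i_{d\sigma}\pi .$$

The quotient is *multiplicative unimodular* if some semi-invariant $\nu$, with $\sigma=\sigma_\nu$, satisfies:

- **(C)** $\mathcal H_\sigma=X_\mu$ for a multiplicative function of the form $\mu=\hat\mu\circ q$;
- **(L)** $q_*\mathcal H_\sigma=\mathcal M_\nu$.

Definition 4.6 of [1] displays only (C). Condition (L) is implicit there: $\mathcal H_\sigma$ is introduced as a lift of $\mathcal M_\nu$ and is used as one. Without (L) the criterion is false (Remark 5). Part (a) below is Theorem 4.8 of [1], and part (b) says exactly what (C) alone gives.

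**Theorem 1.** *Consider the following conditions.*

*(i) The Lie algebra $\mathfrak h^0$ is unimodular.*

*(ii) There are $0\ne V\in\wedge^n\mathfrak h^0$ and a 1-cocycle $\theta\in\mathfrak g^*$ such that $d^{\mathfrak g}V=-\theta\wedge V$ and*
$$\tfrac12\big([x,c]-i_\chi\delta x\big)+i_\theta\delta x=0\qquad\text{for all }x\in\mathfrak g.$$

*(iii) For this $\theta$, we have $\theta^l=d\sigma$ with $\sigma$ multiplicative.*

*Then:*

*(a) $(M,\Pi)$ is multiplicative unimodular if and only if (i), (ii) and (iii) hold.*

*(b) Some semi-invariant volume form satisfies (C) if and only if (ii) and (iii) hold.*

### Previous work

The only proof of (a) that I know is the original one in [1]. It has three stages.

1. It describes all volume forms on $M$ and specializes to the semi-invariant ones (Lemma 2.1, Theorems 2.2 and 2.5, Proposition 2.6).
2. It imports the Evens–Lu–Weinstein formula [2] for the modular field of $G$. A computation in an adapted coframe then gives a formula for $\mathcal M_\nu$ (Proposition 4.1), from which (i) is obtained (Theorem 4.3). This formula also follows from Lu's formula for general Poisson homogeneous spaces [3].
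3. It shows, again citing [2], that $\mathcal H_\sigma$ is multiplicative, rescales $\nu$, and passes to the associated cocycle (Propositions 4.5 and 4.7, Theorem 4.8).

### What is new

The proof in Section 2 replaces the first stage by one short lemma and removes the second. No formula for the modular field of $G$ or of $M$ is proved or quoted in it. Instead we show that a single endomorphism of $\mathfrak g$ gives the brackets of both $\mathcal H_\sigma$ and $\mathcal M_\nu$ with the generators of the action. The only facts used about Poisson–Lie groups are the multiplicativity of $\pi$ and the cocycle identity for $\delta$.

Section 3 recovers the other principal results of [1] on modular fields. Theorem 1(b) and Corollary 7 are not in [1].

Several ingredients are known, and all are proved here.

- Bahayou and Boucetta [4, Theorem 1.2] tested a modular field by its value at $e$ and its brackets with invariant fields, for $H=\{e\}$ and $G$ unimodular.
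- The divergence of a bivector field is Koszul's operator [7].
- Lemma 2 is a form of the classical criterion for semi-invariant measures (see [9]).
- Lemma 3 is a special case of the Laplacian identity for Lie bialgebroids in [5]. Its left side is the intrinsic biderivation studied in [6].
- Lemma 4(a), in its left-invariant form, and the rescaling of $\nu$ also occur in [1].

## 2. The proof

We use the following observation on $M$, and on $G$ with the generators $x^r$.

> **(Z)** A vector field on a homogeneous space of a connected Lie group is zero if and only if it vanishes at the base point and commutes with the generators of the action.

Indeed, a field that commutes with the generators is invariant.

**Lemma 2.** *Let $\sigma$ be multiplicative, $\theta=d\sigma(e)$ and $0\neq V\in\wedge^n\mathfrak h^0$. There is a semi-invariant volume form with $\sigma_\nu=\sigma$ if and only if $d^{\mathfrak g}V=-\theta\wedge V$.*

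*Proof.* Up to a constant, the only candidate is $\nu(go)=e^{\sigma(g)}(g^{-1})^*V$. It is well defined, and then smooth and semi-invariant, exactly when
$$e^{\sigma(h)}=\det(\operatorname{Ad}_h|_{\mathfrak g/\mathfrak h})\qquad(h\in H).\tag{1}$$
As $H$ is connected, this means $\theta(x)=\operatorname{tr}(\operatorname{ad}_x|_{\mathfrak g/\mathfrak h})$ for $x\in\mathfrak h$. For such $x$ we have $i_xV=0$, so Cartan's formula gives
$$i_x(d^{\mathfrak g}V+\theta\wedge V)=\big(\theta(x)-\operatorname{tr}(\operatorname{ad}_x|_{\mathfrak g/\mathfrak h})\big)V.$$
Finally, an $(n+1)$-form killed by all these $i_x$ is zero, because $\dim\mathfrak g/\mathfrak h=n$. ∎

Let $b:\wedge^2\mathfrak g\to\mathfrak g$ be the bracket, $b(u\wedge v)=[u,v]$.

**Lemma 3.** *For $x\in\mathfrak g$, we have $b\,\delta x=\frac12\big([c,x]+i_\chi\delta x\big)$.*

*Proof.* Take dual bases $e_k,e^k$. For a linear map $F:\mathfrak g\to\wedge^2\mathfrak g$, put $T(F)=\sum_k i_{e^k}F(e_k)$. This contraction is $\mathfrak g$-equivariant. Also $T(\delta)=-c$, because $\xi(T(\delta))=\sum_k[e^k,\xi](e_k)$ for $\xi\in\mathfrak g^*$.

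Apply $T$, in the variable $y$, to the cocycle identity
$$\operatorname{ad}_x\delta y-\delta[x,y]=\operatorname{ad}_y\delta x .$$
The left side is $(x\cdot\delta)(y)$, so it gives $[x,T(\delta)]=[c,x]$. The right side gives $2b\,\delta x-i_\chi\delta x$, because
$$\sum_k i_{e^k}\big([e_k,u]\wedge v+u\wedge[e_k,v]\big)=2[u,v]-\chi(u)v+\chi(v)u.\qquad∎$$

For $\theta\in\mathfrak g^*$ we can therefore put
$$D_\theta x=\tfrac12\big([c,x]+i_\chi\delta x\big)-i_\theta\delta x=(b-i_\theta)\,\delta x.\tag{2}$$
The displayed equation in (ii) says that $D_\theta=0$.

**Lemma 4.**

*(a) If $\sigma$ is multiplicative and $\theta=d\sigma(e)$, then*
$$\mathcal H_\sigma(e)=0,\qquad [x^r,\mathcal H_\sigma]=(D_\theta x)^r.$$

*(b) If $\nu$ is semi-invariant and $\theta=d\sigma_\nu(e)$, then*
$$\mathcal M_\nu(o)=\chi_{\mathfrak h^0},\qquad [x_M,\mathcal M_\nu]=(D_\theta x)_M.$$
*The equality $\mathcal M_\nu(o)=\chi_{\mathfrak h^0}$ holds for every volume form.*

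*Proof.* Multiplicativity of $\pi$ says that $L_g^*\pi=\pi+(g^{-1}\pi(g))^r$. Differentiating at $g=e$ and projecting to $M$ gives
$$\mathcal L_{x^r}\pi=(\delta x)^r,\qquad \mathcal L_{x_M}\Pi=(\delta x)_M.\tag{3}$$

(a) The first claim follows from $\pi(e)=0$. The forms $d\sigma$ and $\chi^r=d\log\det\operatorname{Ad}$ are differentials of homomorphisms to $\mathbb R$, so they are bi-invariant. The second claim now follows from (3), $[x^r,c^l]=0$ and $[x^r,c^r]=[c,x]^r$.

(b) In coordinates near $o$, write $\nu=\rho\,dt^1\wedge\dots\wedge dt^n$. Then
$$\mathcal M_\nu(t^i)=\rho^{-1}\sum_j\frac{\partial(\rho\,\Pi^{ij})}{\partial t^j}.$$
Since $\Pi(o)=0$, the value at $o$ is $\sum_j(\partial\Pi^{ij}/\partial t^j)(o)$. This is the trace of $\operatorname{ad}_{dt^i(o)}$ on $\mathfrak h^0$.

For any bivector field $P$ on $M$, put $(\Delta_\nu P)f=\operatorname{div}_\nu(i_{df}P)$, so that $\mathcal M_\nu=\Delta_\nu\Pi$. Taking the divergence of $(uf)v-(vf)u$ gives
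$$\Delta_\nu(u\wedge v)=-[u,v]-(\operatorname{div}_\nu u)\,v+(\operatorname{div}_\nu v)\,u.\tag{4}$$
If $\nu$ is semi-invariant, then $\operatorname{div}_\nu x_M=\theta(x)$. Since $[x_M,y_M]=-[x,y]_M$, formula (4) gives $\Delta_\nu(A_M)=(bA-i_\theta A)_M$ for $A\in\wedge^2\mathfrak g$.

Multiplying $\nu$ by a constant does not change $\Delta_\nu$. Thus semi-invariance makes $\Delta_\nu$ commute with the action of $G$, and by (3) and (2),
$$[x_M,\mathcal M_\nu]=\Delta_\nu(\mathcal L_{x_M}\Pi)=\Delta_\nu\big((\delta x)_M\big)=(D_\theta x)_M.\qquad∎$$

**Proof of Theorem 1.** If $\nu$ is semi-invariant and $\mu=\hat\mu\circ q$ is multiplicative, then $e^{\hat\mu}\nu$ is semi-invariant with function $\sigma+\mu$. Directly from the definitions,
$$\mathcal H_{\sigma+\mu}=\mathcal H_\sigma-X_\mu,\qquad \mathcal M_{e^{\hat\mu}\nu}=\mathcal M_\nu-X_{\hat\mu},\qquad q_*X_\mu=X_{\hat\mu}.$$
So we may take $\mu=0$. Then (C) says $\mathcal H_\sigma=0$, and given (C), condition (L) says $\mathcal M_\nu=0$.

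By (Z) and Lemma 4(a), $\mathcal H_\sigma=0$ if and only if $D_\theta=0$, where $\theta=d\sigma(e)$. For multiplicative $\sigma$, this $\theta$ is a 1-cocycle and $d\sigma=\theta^l$. Lemma 2 now gives part (b) of the theorem.

When $D_\theta=0$, (Z) and Lemma 4(b) show that $\mathcal M_\nu=0$ if and only if $\chi_{\mathfrak h^0}=0$. This gives part (a). ∎

## 3. Remarks and consequences

Nothing in this section is needed for Theorem 1.

**Remark 5.** Condition (C) alone does not imply (i). Take $G=(\mathbb R^2,+)$ with $\{s,t\}=t$, $H=\{0\}$ and $\nu=ds\wedge dt$. Then $\sigma=0$, $\chi=0$ and $c^r=c^l$, so $\mathcal H_\sigma=0$. But $\mathfrak h^0=\mathfrak g^*$ is not unimodular, and $\mathcal M_\nu=\partial/\partial s$.

The introduction of [1] treats (i) as part of the notion of multiplicative unimodularity. By Theorem 1, requiring (C) and (i) is equivalent to requiring (C) and (L), so that reading is covered too.

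**Remark 6.** Connectedness of $H$ was used only to pass between (1) and its derivative. Theorem 1 therefore holds for disconnected $H$ if the equation $d^{\mathfrak g}V=-\theta\wedge V$ is replaced by (1).

For almost effective actions, multiplicative unimodularity has a direct dynamical meaning.

**Corollary 7.** *Suppose that $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$. Then $M$ is multiplicative unimodular if and only if some semi-invariant volume form is preserved by every Hamiltonian vector field.*

*Proof.* The second condition says that $\mathcal M_\nu=0$ for some semi-invariant $\nu$. It is necessary, by the rescaling in the proof of Theorem 1. Conversely, the kernel of $x\mapsto x_M$ is an ideal contained in $\mathfrak h$, so it is zero. By Lemma 4(b), $\mathcal M_\nu=0$ then forces $D_\theta=0$. Hence $\mathcal H_\sigma=0$, and (C) and (L) hold. ∎

**Corollary 8** ([1, Theorems 4.3 and 6.4]). *The Lie algebra $\mathfrak h^0$ is unimodular in each of these cases:*

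1. *$\Pi$ is unimodular.*
2. *Some $f\in C^\infty(M)$ has a nondegenerate critical point at $o$, and $X_f$ preserves a volume form $\nu$.*

*Proof.* By Lemma 4(b), it suffices to show that $\mathcal M_\nu(o)=0$, which we do as in [1]. In the first case $\mathcal M_\nu$ is Hamiltonian and $\Pi(o)=0$. In the second, $\mathcal M_\nu f=0$. Differentiating at $o$ puts $\mathcal M_\nu(o)$ in the kernel of the Hessian of $f$. ∎

Section 5 of [1] treats the two-dimensional quotients of $SO(3)$ and $SL(2,\mathbb R)$ with $\pi\ne0$. It uses the classification of $r$-matrices and four separate coordinate computations. The following argument needs neither.

**Corollary 9.** *If $\mathfrak g$ is simple of dimension 3, $\pi\neq0$ and $\dim H=1$, then $\Pi$ is not unimodular.*

*Proof.* Here $\chi=0$, and $b$ is onto, hence bijective. Also $\delta\ne0$, since otherwise (3) would make $\pi$ invariant and therefore zero. So $D_0=b\delta=\frac12\operatorname{ad}_c$ is nonzero. It is skew for the Killing form, so its rank is 2.

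Since $\mathfrak g$ and $\mathfrak h$ are unimodular, (1) holds with $\sigma=0$, and $M$ has an invariant volume form $\nu$. Suppose that $\mathcal M_\nu$ is Hamiltonian. Then $\mathfrak h^0$ is unimodular of dimension 2, hence abelian. So $\Pi$ has zero 1-jet at $o$, and so does the Hamiltonian field $\mathcal M_\nu$. Lemma 4(b) gives $(D_0x)_M(o)=0$ for all $x$. Thus $D_0(\mathfrak g)\subset\mathfrak h$, contradicting $\operatorname{rank}D_0=2$. ∎

Finally, the same tools give the formula for $\mathcal M_\nu$ that the main proof avoids. For $H=\{e\}$ and $\sigma=0$ it is the formula of [2].

**Proposition 10** ([1, Proposition 4.1]; see also [3]). *Let $\nu$ be any volume form on $M$, let $\sigma=\sigma_\nu$, and let $z\in\mathfrak g$ project to $\chi_{\mathfrak h^0}$. Then*
$$\mathcal M_\nu=q_*(\mathcal H_\sigma+z^l).$$

*Proof.* Fix $g\in G$ and put $A=g^{-1}\pi(g)$, so that $g^*\Pi=\Pi+A_M$. By the definition of $\sigma$, the divergence of $x_M$ with respect to $g^*\nu$ has the value $\theta_g(x):=(x^l\sigma)(g)$ at $o$. Lemma 4(b) and (4) give
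$$(g^*\mathcal M_\nu)(o)=\Delta_{g^*\nu}(\Pi+A_M)(o)=q_*\big(z+bA-i_{\theta_g}A\big).$$
The map $b$ is $\operatorname{Ad}$-equivariant, so it extends to a bi-invariant bundle map $\wedge^2TG\to TG$. Translating by $g$, we obtain
$$\mathcal M_\nu=q_*(z^l+b\pi-i_{d\sigma}\pi).$$
It remains to see that $b\pi=\mathcal H_0$. Both fields vanish at $e$. By (3) and Lemma 4(a), the Lie derivative of each along $x^r$ is $(b\,\delta x)^r$. So they agree by (Z). ∎
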